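\documentstyle[aps,preprint,tighten]{revtex}
\begin{document}

\title{Self interaction correction methods in the limit of large jellium clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the large cluster limit of the Perdew-Zunger self interaction correction to exchange. For methods that keep the spherical shell structure, including Harrison's, the correction per electron vanishes. For fully optimized orbitals we prove that the exchange energy of a Fermi sea tends to $1+\kappa$ times the exact value, where $\kappa$ depends only on the semilocal functional being corrected. We show that $\kappa=0$ if and only if the correction lowers the energy of no one-electron state. This gives $\kappa>0$ for PBE and SCAN, contrary to an earlier expectation. For the local density approximation we prove $0.012<\kappa<0.13$. At high density the same constant gives the difference from the self-consistent Hartree-Fock energy.
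\end{abstract}

\section{Introduction}

The self interaction correction (SIC) of Perdew and Zunger (PZ) \cite{PZ} makes the local density approximation (LDA) exact for one electron. For many electrons its value depends on the orbitals chosen to represent the occupied space. Yoshizaki, Ono and Takigawa \cite{YOT} compared several choices for jellium Na clusters with 8 to 92 electrons. They found that Harrison's nonspherical orbital densities \cite{Har} give an exchange energy that departs increasingly from the Hartree-Fock (HF) value as the cluster grows, and they proposed using these densities in the self Hartree term alone. They also found little effect from off-diagonal Lagrange multipliers. All their methods keep the spherical shells, whereas the variational form of the theory optimizes over all rotations of the occupied orbitals \cite{PHL,KKJ}.

The behavior at large size is tied to the uniform gas, for which the available results are numerical. Trial localized orbitals gave relative errors in the LDA-SIC exchange energy of about $-2.5\%$ \cite{Nor} and of about $+0.8\%$ or more \cite{PHH}, as quoted in Ref.~\cite{SP}. A positive error means that the energy is too negative. Santra and Perdew \cite{SP} extrapolated from four rare gas atoms with Fermi-L\"owdin orbitals. They obtained $+5.5\%$ for the LDA, and about $-3.5\%$ for PBE \cite{PBE} and SCAN \cite{SCAN}. They inferred that for the last two functionals unconstrained minimization would select delocalized orbitals, which are exact for the uniform gas. These estimates motivate recent modifications of the SIC \cite{Zop,Jan}. To our knowledge, the fully optimized correction has not been shown to have a bulk limit.

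Here we treat the large size limit analytically, for exchange only. We prove that all the methods of Ref.~\cite{YOT} merge with the LDA, so the growth of their errors is a finite size effect. For the fully optimized SIC we prove that the limit exists, find exactly when its error vanishes, and bound the error for the LDA. The optimized PBE-SIC and SCAN-SIC turn out not to be exact, and their errors are positive.

Section II gives the definitions. Section III A treats the spherical methods, Secs.~III B--D the optimized exchange energy, and Sec.~III E the self-consistent total energy. Section IV is a summary.

\section{SIC formalism and the large cluster limit}

We use atomic units. The cluster has $N$ electrons, $n=N/2$ of each spin, and a uniform neutralizing background $\rho_+$ in a ball of radius $r_sN^{1/3}$. With the background self energy included,
\begin{equation}
E=T+E_H[\rho_\uparrow+\rho_\downarrow-\rho_+]+E_X ,\qquad
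E_H[\rho]=\frac12\int\!\!\int\frac{\rho(x)\rho(y)}{|x-y|}\ge0 .
\label{E}
\end{equation}
Let $P$ be the projector on the orthonormal orbitals $\psi_i$ of one spin. We write $\rho=\sum|\psi_i|^2$, $\tau=\sum|\nabla\psi_i|^2$ and $t(P)=\int\tau$. This spin contributes $-\frac12\int\!\!\int|P(x,y)|^2/|x-y|$ to the exact exchange energy $E_X^{\rm HF}$. A semilocal approximation replaces this contribution by $-X[P]$, where
\begin{equation}
X[P]=c\int\rho^{4/3}F\!\left(s,\frac{\tau}{\rho^{5/3}}\right),\qquad
c=\frac32\left(\frac{3}{4\pi}\right)^{1/3},\qquad
s=\frac{|\nabla\rho|}{2(6\pi^2)^{1/3}\rho^{4/3}} .
\end{equation}
We assume only that $F$ is bounded, continuous, and equal to 1 for the uniform gas. This covers the LDA ($F=1$), PBE and SCAN.

The self interaction of a function $u$, not necessarily normalized, is
\begin{equation}
I[u]=E_H[|u|^2]-X[u],
\end{equation}
where $X[u]$ is evaluated with $\rho=|u|^2$ and $\tau=|\nabla u|^2$. The SIC subtracts $\sum_iI[\psi_i]$ from the energy. With optimized orbitals the exchange energy is therefore
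\begin{equation}
E_X^{\rm PZ}=-\sum_{\sigma}\left\{X[P_\sigma]+S(P_\sigma)\right\},\qquad
S(P)=\sup\sum_{i=1}^nI[\psi_i],
\end{equation}
the supremum running over the orthonormal bases of the range of $P$. We allow complex orbitals. Every result and proof below also holds when all orbitals and projectors are required to be real, with a possibly smaller $\kappa$.

We denote the $L^2$ norm by $\|\cdot\|$, the Hilbert-Schmidt norm by $\|\cdot\|_{\rm HS}$, and constants independent of $N$ by $C$. Also $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$. We use the Lieb-Thirring inequality \cite{LT} and the one-electron Lieb-Oxford inequality \cite{LO}, whose best constant $1.092$ we round upward:
\begin{equation}
\int\rho^{5/3}\le C\,t(P),\qquad
E_H[|u|^2]\le1.093\int|u|^{8/3}\quad(\|u\|\le1).
\label{LT}
\end{equation}
Together with the Sobolev inequality, the second gives
\begin{equation}
|I[u]|\le C\int|u|^{8/3}\le C\|\nabla u\|\qquad(\|u\|\le1).
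\label{Ibound}
\end{equation}
We also use Hardy's inequality $\int|u|^2/|x|^2\le4\|\nabla u\|^2$ and the following consequence of the Hardy-Littlewood-Sobolev inequality \cite{LL}:
\begin{equation}
\left|E_H[|u|^2]-E_H[|v|^2]\right|\le C\|u-v\|_{12/5}\left(\|u\|_{12/5}+\|v\|_{12/5}\right)^3 .
\label{HLS}
\end{equation}
By Eqs.~(\ref{LT}), (\ref{Ibound}) and Hardy's inequality, the semilocal, PZ and HF exchange energies all obey
\begin{equation}
|E_X|\le C\sqrt{NT}.
\label{NT}
\end{equation}

Exchange energies scale linearly with the Fermi momentum $k_F=(9\pi/4)^{1/3}/r_s$, so we measure lengths in units of $1/k_F$. The bulk density of one spin is then $\rho_0=1/6\pi^2$, and the bulk exchange energy per electron is $-c\rho_0^{1/3}=-3/4\pi$.

Let $D$ be a growing ball or cube with complement $D^c$, and let $n/(\rho_0|D|)\to1$. We call a sequence of projectors $P$ of rank $n$ a {\it Fermi sea} in $D$ if
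\begin{equation}
\int_{D^c}\rho=o(n),\qquad t(P)\le\left(\textstyle\frac35+o(1)\right)n .
\label{sea}
\end{equation}
Thus almost all electrons are inside $D$, and their kinetic energy per electron is that of the bulk. No symmetry or surface profile is assumed. The lowest $n$ levels with hard walls form a Fermi sea, by Weyl's law. Section III E shows that the self-consistent states do so at high density.

\section{Results and discussion}

\subsection{Methods with spherical shells}

A closed shell consists of $2l+1$ orbitals $y(r)Y(\hat x)/r$ of one spin, where $Y$ runs over an orthonormal basis of the harmonics of degree $l$. Reference \cite{YOT} evaluates the LDA-SIC with spherically averaged (SA), spherical harmonic (SH) or Cartesian (C) orbital densities. Its two ``H only'' methods use SH or C densities in the self Hartree term and SA densities in the self exchange term.

\medskip\noindent{\bf Theorem 1.} {\it For any orthonormal closed shell configuration, the correction in each of these five methods is at most $CN^{7/18}T^{1/2}$ in magnitude.}

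\medskip\noindent{\it Proof.} In every case the orbital densities of a shell add up to $\rho_{\rm sh}=(2l+1)|y|^2/4\pi r^2$. By Eq.~(\ref{LT}), the self Hartree and self exchange sums of that shell are each at most $1.093\int\rho_{\rm sh}^{4/3}$ in magnitude.

Let $t=\|\nabla\psi\|^2$ for an orbital of the shell. Then $|y|^2\le\|y'\|\le t^{1/2}$, and Hardy's inequality gives $(l+\frac12)^2\langle r^{-2}\rangle\le t$. H\"older's inequality gives $\langle r^{-2/3}\rangle\le\langle r^{-2}\rangle^{1/6}\langle r^{-1}\rangle^{1/3}$. Hence
\begin{equation}
\frac{1}{2l+1}\int\rho_{\rm sh}^{4/3}
=\left(\frac{2l+1}{4\pi}\right)^{1/3}\int_0^\infty\frac{|y|^{8/3}}{r^{2/3}}\,dr
\le\left(\frac{t\langle r^{-1}\rangle}{2\pi}\right)^{1/3}.
\end{equation}
The sum over all orbitals is at most $C(NT\int\rho/r)^{1/3}$, where $\rho$ is now the total density. Splitting the integral at $r=a$ and using Eq.~(\ref{LT}) gives $\int\rho/r\le N/a+CT^{3/5}a^{1/5}$. The best $a$ gives $CN^{1/6}T^{1/2}$, which proves the claim. \hfill$\Box$

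\medskip
The bound survives self-consistency at any fixed $r_s$. Take shell occupations for which the minimal LDA energy is at most a constant times $N$. By Eq.~(\ref{NT}), its near minimizers have $T=O(N)$. Using them as trial states bounds each SIC minimum by the LDA minimum plus $CN^{8/9}$. The SIC near minimizers then also have $T=O(N)$, and the reverse comparison follows.

All six minimal energies therefore agree to $O(N^{-1/9})$ per electron. Orthonormality has been imposed exactly, so this includes the off-diagonal multipliers between radial functions. For closed shells forming a Fermi sea, Lemma 1 below shows that all five methods give the exact exchange energy per electron in the limit.

\subsection{Bulk limit with optimized orbitals}

\noindent{\bf Theorem 2.} {\it For each $F$ there is a constant $\kappa\ge0$ such that $S(P)/n\to3\kappa/4\pi$ for every Fermi sea. If both spins form Fermi seas, then}
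\begin{equation}
E_X^{\rm PZ}/E_X^{\rm HF}\to1+\kappa .
\end{equation}

The proof needs three lemmas. Let $\Pi$ be the projector on momenta $|k|\le1$, and put $K=\Pi1_D$, where $1_D$ is the indicator function of $D$. Part (c) of the first lemma is a form of the known validity of Dirac's formula \cite{GS}.

\medskip\noindent{\bf Lemma 1.} {\it For a Fermi sea:

(a) $\|(1-\Pi)P\|_{\rm HS}^2\le\|\nabla(1-\Pi)P\|_{\rm HS}^2=o(n)$.

(b) $\|P-K\|_{\rm HS}^2+\|\nabla(P-K)\|_{\rm HS}^2=o(n)$.

(c) The exact and the semilocal exchange energies per electron both tend to $-3/4\pi$.}

\medskip\noindent{\it Proof.} Let $\mu(k)=\sum|\hat\psi_i(k)|^2$, with the unitary Fourier transform, and let $b=|D|/(2\pi)^3$. By Bessel's inequality, the functions $1_D\psi_i$ have total momentum density at most $b$. The remaining parts have total squared norm $o(n)$. The Schwarz inequality then gives $\int(\mu-b)_+=o(n)$. We have the identity
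\begin{equation}
t(P)-\frac35n=\int_{|k|>1}(k^2-1)\mu+\int_{|k|<1}(1-k^2)(b-\mu)+o(n).
\label{bath}
\end{equation}
The second integral is at least $-o(n)$. Thus the first condition in Eq.~(\ref{sea}) alone implies
\begin{equation}
t(P)\ge\left(\textstyle\frac35-o(1)\right)n .
\label{tlow}
\end{equation}
With the second condition, the first integral in Eq.~(\ref{bath}) is $o(n)$. The layer $1<|k|<1+\epsilon$ holds at most $C\epsilon n+o(n)$ electrons. Letting $\epsilon\to0$ after $n\to\infty$ gives $\int_{|k|>1}k^2\mu=o(n)$, which is (a).

It follows that ${\rm Tr}\,PK=\sum\langle\Pi\psi_i,1_D\psi_i\rangle=n-o(n)$. Since $\|K\|_{\rm HS}^2=\rho_0|D|$, we obtain $\|P-K\|_{\rm HS}^2=o(n)$. The identity $\nabla(P-K)=\nabla\Pi(P-K)+\nabla(1-\Pi)P$ completes (b).

The kernel of $K$ is $\Pi(x-y)1_D(y)$, and $\frac12\int\!\!\int|K|^2/|x-y|=(3/4\pi)\rho_0|D|$ is Dirac's integral. By the Schwarz and Hardy inequalities, replacing $K$ by $P$ changes it by at most
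$$\|P-K\|_{\rm HS}\left(\|\nabla P\|_{\rm HS}+\|\nabla K\|_{\rm HS}\right)=o(n).$$

Next, $\rho=\int|P(x,y)|^2dy$ and $\tau=\int|\nabla_xP(x,y)|^2dy$. By (b), the functions $\rho$, $\nabla\rho$ and $\tau$ are within $o(n)$ in $L^1$ of the corresponding expressions for $K$. Those are the convolutions of $1_D$ with the integrable functions $|\Pi(x)|^2$, $\nabla|\Pi(x)|^2$ and $|\nabla\Pi(x)|^2$. They differ by $o(n)$ in $L^1$ from $1_D$ times the bulk values. So, for any $\epsilon$, the integrand of $X$ is within $\epsilon$ of its bulk value on $D$, except on a set of volume $o(n)$. This set and $D^c$ contribute $o(n)$ to $\int\rho^{4/3}$, by H\"older's inequality and Eq.~(\ref{LT}). This proves (c). \hfill$\Box$

\medskip\noindent{\bf Lemma 2.} {\it Let $u_i,v_i$ be $O(n)$ pairs of functions of norm at most 1. If $\sum\|\nabla u_i\|^2=O(n)$ and $\sum\|u_i-v_i\|_{H^1}^2=o(n)$, then $\sum|I[u_i]-I[v_i]|=o(n)$.}

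\medskip\noindent{\it Proof.} We first show that $I$ is uniformly continuous on bounded subsets of $H^1$. For the Hartree part this follows from Eq.~(\ref{HLS}). The integrand of $X[u]$ is a continuous function of $(u,\nabla u)$ bounded by $C|u|^{8/3}$.

In $X[u]-X[v]$, the region where $|u|,|v|\le\epsilon$ contributes at most $C\epsilon^{2/3}$. The rest has volume at most $C\epsilon^{-2}$. Remove from it the points where $|u|+|\nabla u|>L$ or $|u-v|+|\nabla(u-v)|>\eta$. They occupy a volume $\omega\le C(L^{-2}+\eta^{-2}\|u-v\|_{H^1}^2)$, and contribute at most $C\omega^{5/9}$ by the Sobolev bound in $L^6$. On what remains, we use the uniform continuity of the integrand on compact sets. Choosing $\epsilon$, $L$, $\eta$ and $\|u-v\|_{H^1}$ in this order makes the difference as small as desired.

Now fix $L$ and $\delta$. At most $Cn/L^2+o(n)$ indices have $\|\nabla u_i\|>L$ or $\|u_i-v_i\|_{H^1}>\delta$. By Eq.~(\ref{Ibound}) and the Schwarz inequality, they contribute at most $Cn/L+o(n)$. Uniform continuity applies to the other indices. Let $\delta\to0$ and then $L\to\infty$. \hfill$\Box$

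\medskip
The next lemma inserts trial orbitals into an arbitrary Fermi sea. We call a family $u_1,\dots,u_M$ {\it adapted} to $D$ if $M\le n+o(n)$ and
\begin{equation}
\sum_i\left\{\|1_{D^c}u_i\|^2+\|(1-\Pi)u_i\|_{H^1}^2\right\}=o(n).
\end{equation}
By Lemma 1, any orthonormal basis of a Fermi sea is adapted.

\medskip\noindent{\bf Lemma 3.} {\it Let $P$ be a Fermi sea and $\{u_i\}$ an adapted family. Suppose that either

(i) the $u_i$ are orthonormal, or

(ii) $F=1$, $M\le n/3$, and the overlap matrix $\langle u_i,u_j\rangle$ has no eigenvalue above 1.

\noindent Then $S(P)\ge\sum_iI[u_i]-o(n)$.}

\medskip\noindent{\it Proof.} We first show that any orthonormal set in the range of $P$ can be completed to a basis at a cost $o(n)$. A uniformly random unit vector $w$ in an $m$-dimensional subspace of this range has mean values $\overline{|w(x)|^2}\le\rho(x)/m$ and $\overline{|w(x)|^4}\le3\rho(x)^2/m^2$. By H\"older's inequality and Eq.~(\ref{LT}),
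\begin{equation}
\overline{\textstyle\int|w|^{8/3}}\le Cm^{-4/3}\int\rho^{4/3}\le Cnm^{-4/3}.
\label{rand}
\end{equation}
Suppose $m$ vectors are missing. If $m\ge\sqrt n$, Eqs.~(\ref{Ibound}) and (\ref{rand}) show that some completion has $\sum|I|\le Cnm^{-1/3}=o(n)$. If $m<\sqrt n$, every completion has $\sum|I|\le C\sqrt{m\,t(P)}=o(n)$.

Discarding $o(n)$ of the $u_i$ costs $o(n)$ by Eq.~(\ref{Ibound}), so we may assume $M\le n$. Let $A$ be the operator with columns $u_i$, which has norm at most 1. Adaptedness and Lemma 1 give
$$\|(1-P)A\|_{\rm HS}\le\|(1-K)A\|_{\rm HS}+\|P-K\|_{\rm HS}=o(\sqrt n).$$
For any $V$ of norm at most 1 with $PV=V$, we also have
\begin{equation}
\|\nabla(V-A)\|_{\rm HS}\le\|V-A\|_{\rm HS}+\|\nabla(1-\Pi)P\|_{\rm HS}+\|\nabla(1-\Pi)A\|_{\rm HS}.
\label{grad}
\end{equation}

In case (i), write $PA=V|PA|$ with $V$ an isometry into the range of $P$. This is L\"owdin orthogonalization. Then
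$$\|V-PA\|_{\rm HS}^2={\rm Tr}(1-|PA|)^2\le{\rm Tr}(1-|PA|^2)=\|(1-P)A\|_{\rm HS}^2=o(n).$$
By Eq.~(\ref{grad}) and Lemma 2, the columns of $V$ have the same $\sum I$ as the $u_i$, up to $o(n)$. Completing them proves (i).

In case (ii), the same argument with $V=PA$ lets us replace $u_i$ by $v_i=Pu_i$. Their overlap matrix satisfies $O\le1$. We orthonormalize them by a Naimark dilation with delocalized tails. Choose a subspace of the range of $P$, of dimension $n-M$, orthogonal to all the $v_i$. Let $w_1,\dots,w_M$ be a uniformly random orthonormal set in it, and put
$$z_i=\sum_jw_j\left(\sqrt{1-O}\right)_{ji}.$$
The functions $v_i+z_i$ are orthonormal. Each $z_i$ has uniformly random direction and norm at most 1. By Eq.~(\ref{rand}), some realization has $\sum\|z_i\|_{8/3}^{8/3}=O(n^{2/3})$.

Put $b_i=\|v_i\|_{8/3}+\|z_i\|_{8/3}$, so that $\sum b_i^{8/3}=O(n)$. Equation (\ref{HLS}), the inequality $\|u\|_{12/5}\le\|u\|^{1/3}\|u\|_{8/3}^{2/3}$ and $F=1$ give
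$$|I[v_i+z_i]-I[v_i]|\le C\|z_i\|_{8/3}^{2/3}\,b_i^2 .$$
The sum is $O(n^{1/6}n^{3/4})=o(n)$ by H\"older's inequality. Completing the set proves (ii). \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 2.} We use the packing argument familiar from thermodynamic limits \cite{Fis}. Let $\sigma_L$ be $S/n$ for the hard wall sea in a cube of side $L$. It is bounded by Eq.~(\ref{Ibound}). Put $\sigma=\limsup_{L\to\infty}\sigma_L$. Lemma 3 with the empty family gives $\sigma\ge0$.

Fill $D$, up to a vanishing volume fraction, with disjoint cubes of side $L$. Let $L\to\infty$ slowly, along a sequence with $\sigma_L\to\sigma$. In each cube take a nearly optimal basis of the hard wall sea. The union is orthonormal, and it is adapted by Lemma 1(a). Lemma 3 gives $\liminf S(P)/n\ge\sigma$ for every Fermi sea. In particular, $\sigma_L\to\sigma$.

For the reverse inequality, let $P'$ be the hard wall sea of rank $n$ in $D$. Lemma 3 gives $S(P)\le S(P')+o(n)$. Enclose $D$ in a cube whose side is twice the diameter of $D$, and whose hard wall sea has rank $n'=O(n)$. Use a nearly optimal basis of $P'$ inside $D$, and small cubes as above outside it. Lemma 3 gives
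$$n'\sigma\ge S(P')+(n'-n)\sigma-o(n).$$
Hence $S(P)\le n\sigma+o(n)$. Set $\kappa=4\pi\sigma/3$ and apply Lemma 1(c). \hfill$\Box$

\subsection{Condition for an exact bulk limit}

\noindent{\bf Theorem 3.} {\it $\kappa=0$ if and only if $I[u]\le0$ for every normalized $u\in H^1$. For PBE and for SCAN, $\kappa>0$.}

\medskip\noindent{\it Proof.} If $I\le0$ for all normalized orbitals, then $S\le0$ and so $\kappa=0$.

Suppose instead that $I[u]>0$. By continuity we may take $\hat u$ smooth and compactly supported. The scaling $u\to\lambda^{3/2}u(\lambda x)$ multiplies $I$ by $\lambda$, so we may also take $\hat u$ supported in $|k|<1$. For a cubic lattice of spacing $a$, with reciprocal vectors $G$, put
$$W_a(k)=(2\pi/a)^3\sum_G|\hat u(k+G)|^2 .$$
The Fourier coefficients of $W_a$ are the overlaps of $u$ with its lattice translates. Since $u$ decays rapidly, $W_a\to1$ uniformly as $a\to\infty$. The function with transform $\hat u_a=\hat u/\sqrt{W_a}$ has orthonormal translates, satisfies $\Pi u_a=u_a$, and tends to $u$ in $H^1$.

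Fix $a$ large enough that $I[u_a]>0$ and $\rho_0a^3>1$. The translates centered in $D$ form an adapted family, so Lemma 3 gives
\begin{equation}
\kappa\ge(2\pi/a)^3I[u_a]>0 .
\end{equation}

One-electron errors of PBE and SCAN have been studied numerically \cite{SPYP}. The sign we need can be established by hand, using the real orbital with $|u|^2=\pi^{-3/2}e^{-r^2}$. Here $E_H=(2\pi)^{-1/2}$, $\int|u|^{8/3}=(3/4)^{3/2}\pi^{-1/2}$, and $s=\beta re^{r^2/3}$ with $\beta=\pi^{1/2}(6\pi^2)^{-1/3}$. Thus $I[u]>0$ whenever
\begin{equation}
\langle F\rangle_p<\frac{(4/3)^{3/2}}{\sqrt2\,c}=1.1699\ldots,
\label{thr}
\end{equation}
where the average uses the normalized weight $p\propto e^{-4r^2/3}$.

For PBE, $F=1+\mu s^2/(1+\mu s^2/\nu)$ with $\mu=0.21951$ and $\nu=0.804$ \cite{PBE}. The inequality of the means gives $F\le1+\frac12\sqrt{\mu\nu}\,s\le1+0.2101s$. Since $\langle s\rangle_p=2\pi^{-1/2}(4/3)^{3/2}\beta<0.7901$, we obtain $\langle F\rangle_p<1.167$.

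For SCAN and one real orbital, $F=1.174\,(1-e^{-a_1/\sqrt s})$ with $a_1=4.9479$ \cite{SCAN}. Jensen's inequality with the normalized weight $q\propto e^{-r^2/2}$ gives
$$\ln\langle e^{-a_1/\sqrt s}\rangle_p\ge-a_1\langle s^{-1/2}\rangle_q-\langle\ln(q/p)\rangle_q .$$
The two averages are
$$\langle s^{-1/2}\rangle_q=\frac{\Gamma(5/4)(3/2)^{5/4}}{\sqrt{2\pi\beta}}<0.8903,\qquad
\langle\ln(q/p)\rangle_q=\frac52-\frac32\ln\frac83<1.029 .$$
Hence $\langle e^{-a_1/\sqrt s}\rangle_p>0.0043$ and $\langle F\rangle_p<1.169$. Both functionals satisfy Eq.~(\ref{thr}). \hfill$\Box$

\medskip
An exact bulk limit thus requires that the correction never lower the energy of any system. The reason is that a Fermi sea can hold a finite density of favorable localized orbitals while all the other orbitals stay delocalized at no cost. The expectation of Ref.~\cite{SP} overlooks this mixed arrangement. Their negative extrapolated errors refer to the constrained Fermi-L\"owdin orbitals, and are not in conflict with Theorem 3.

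\subsection{Size of the error in the LDA}

\noindent{\bf Theorem 4.} {\it For $F=1$, $0.012<\kappa<0.13$.}

\medskip\noindent{\it Upper bound.} By Lemmas 1 and 2, we may replace each orbital $\psi_i$ by $u=\Pi\psi_i$. We use the sharp Hausdorff-Young inequality \cite{Bec}. In three dimensions and with the kernel $e^{-2\pi i\xi\cdot x}$, it states that $\|u\|_{p'}\le(p^{1/p}/p'^{1/p'})^{3/2}\|\hat u\|_p$ for conjugate exponents with $1<p\le2$. In the variable $\xi$ the Fermi sphere has volume $\rho_0$. Taking $p=8/5$ and applying H\"older's inequality gives
$$\int|u|^{8/3}\le(8/5)^{5/2}(3/8)^{3/2}\rho_0^{1/3}<0.7437\,\rho_0^{1/3}.$$
With Eq.~(\ref{LT}), $\kappa\le0.7437\,(1.093/c-1)<0.13$.

\medskip\noindent{\it Lower bound.} We apply Lemma 3(ii) to the translates of one function on an fcc lattice. Let $\Lambda$ be the bcc lattice consisting of $4{\bf Z}^3$ and $4{\bf Z}^3+(2,2,2)$. Take $\Lambda/\sqrt{10}$ as the reciprocal lattice. Its cell volume is $\Omega=32/10^{3/2}$. Define
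\begin{equation}
\hat f(k)=\Omega^{-1/2}(1-k^2)_+ .
\end{equation}
The translates centered in $D$ are adapted, and $M/n\to3\Omega/4\pi<1/3$. Once their overlap matrix is shown to be at most 1, Lemma 3 gives
\begin{equation}
\kappa\ge\Omega\,I[f].
\label{kf}
\end{equation}

{\it The overlap matrix.} In Fourier space, the overlap matrix of all the translates is multiplication by $\Omega\sum_{G\in\Lambda}|\hat f(k-G/\sqrt{10})|^2$. We must therefore show that, for every point $p$,
\begin{equation}
Q=\sum_{G\in\Lambda}a_G^2\le100,\qquad a_G=(10-|p-G|^2)_+ .
\label{Q}
\end{equation}
We refine an argument of Blichfeldt \cite{Bli}. Put $B=\sum a_G$. Then
\begin{equation}
J=\frac12\sum_{G,G'}a_Ga_{G'}|G-G'|^2
=B\sum_Ga_G|G-p|^2-\Big|\sum_Ga_G(G-p)\Big|^2\le B(10B-Q).
\label{J}
\end{equation}
Assign to $G$ the class $(G_x+G_y+G_z)/2$ modulo 4. The squared distance between distinct points is at least 12 if their classes differ by $\pm1$, at least 16 if they differ by 2, and at least 32 if they agree. Let $B_j$ be the sum of $a_G$ over class $j$, and put $B_e=B_0+B_2$ and $B_o=B_1+B_3$. Using successively more of this information, we find
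\begin{eqnarray*}
J&\ge&6(B^2-Q),\\
J&\ge&8(B_e^2+B_o^2-Q)+12B_eB_o\ \ge\ 7B^2-8Q,\\
J&\ge&16\Big(\sum_jB_j^2+B_0B_2+B_1B_3-Q\Big)+12B_eB_o\ \ge\ 9B^2-16Q .
\end{eqnarray*}
The last step uses $x^2+xy+y^2\ge\frac34(x+y)^2$ three times. With Eq.~(\ref{J}), these bounds become
\begin{equation}
Q(B-6)\le4B^2,\qquad Q(B-8)\le3B^2,\qquad Q(B-16)\le B^2 .
\end{equation}
They imply $Q\le100$ for $B$ in $[10,15]$, $[40/3,20]$ and $[20,80]$, respectively. For $B\le10$ we have $Q\le B^2\le100$.

Finally, at most eight points of each cubic sublattice have $a_G>0$, so $Q\ge B^2/16$. The third inequality then forces $B\le32$. All cases are covered, and Eq.~(\ref{Q}) follows.

{\it The self Hartree term.} The squared norm of $f$ is $m=32\pi/(105\Omega)=0.94615\ldots$. The transform $\int|f|^2e^{-iq\cdot x}$ is the autocorrelation of $\hat f$ and vanishes for $q>2$. With $\xi=q/2$, integration in cylindrical coordinates gives
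$$\frac{2\pi}{\Omega}\int_\xi^1\left\{\frac{(1-y^2)^3}{3}+2\xi(y-\xi)(1-y^2)^2\right\}dy
=\frac m4\left(4-28\xi^2+35\xi^3-14\xi^5+3\xi^7\right).$$
The square of the polynomial in parentheses has integral $26761/6435$ over $[0,1]$. For a radial density, $E_H$ equals $1/\pi$ times the integral of the squared transform over $0<q<\infty$. Hence
\begin{equation}
E_H[|f|^2]=\frac{26761}{51480\pi}\,m^2>0.14812 .
\label{EHf}
\end{equation}

{\it The self exchange term.} We have $f=f(0)h(r)$, with $f(0)^2=10^{3/2}/900\pi$ and
$$h(r)=\frac{15j_2(r)}{r^2}=\prod_i\left(1-\frac{r^2}{r_i^2}\right)=1-\frac{r^2}{14}+\frac{r^4}{504}-\cdots .$$
Here $r_i$ are the positive zeros of the spherical Bessel function $j_2$, and $r_1>5.76$ \cite{AS}. The series gives $\sum r_i^{-2}=1/14$ and $\sum r_i^{-4}=1/882$. Jensen's inequality with weights $14r_i^{-2}$ then gives $\sum_ir_i^{-2j}\ge63^{1-j}/14$ for every integer $j\ge1$. Expanding $\ln h$, we find $0<h\le(1-r^2/63)^{9/2}$ for $r<r_1$.

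For $r\ge5.76$, the elementary formula for $j_2$ gives $|h|\le15r^{-3}(1+3r^{-2}+9r^{-4})^{1/2}\le15.75\,r^{-3}$. Therefore
$$\int|h|^{8/3}\le2\pi\,63^{3/2}\,\frac{\Gamma(3/2)\Gamma(13)}{\Gamma(29/2)}+\frac{4\pi\,(15.75)^{8/3}}{5\,(5.76)^5}<57.76+0.62 .$$
Since $c\,f(0)^{8/3}<0.0023275$, this gives $X[f]<0.13589$. Together with Eqs.~(\ref{kf}) and (\ref{EHf}), we obtain $\kappa>1.0119\times0.01223>0.012$. \hfill$\Box$

\medskip
The lower bound exceeds the value $0.8\%$ associated with the trial orbitals of Ref.~\cite{PHH}, although it localizes less than a quarter of the electrons. The extrapolated $5.5\%$ of Ref.~\cite{SP} lies inside our interval. At the density of Na, $r_s=4$, the bulk exchange energy is $-3.12$ eV per electron, so the error is between $0.037$ and $0.41$ eV per electron.

\subsection{Self-consistent total energy}

We now let the occupied space relax. Let $E^{\rm PZ}$ and $E^{\rm HF}$ be the infima of Eq.~(\ref{E}) over all orbitals with $n$ electrons of each spin. The theorem is stated in atomic units and holds for any $F$ allowed in Sec.~II.

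\medskip\noindent{\bf Theorem 5.} {\it (a) For every fixed $r_s$,
\begin{equation}
\limsup_{N\to\infty}\frac{E^{\rm PZ}}{N}\le\frac{3}{10}k_F^2-(1+\kappa)\frac{3k_F}{4\pi}.
\end{equation}
(b) If $r_s\to0$ and $r_sN^{2/3}\to\infty$, then}
\begin{equation}
E^{\rm PZ}-E^{\rm HF}=-\left(\kappa+o(1)\right)\frac{3k_F}{4\pi}N .
\end{equation}

The second condition in (b) says that the cluster is much larger than the screening length.

\medskip\noindent{\it Proof.} In our scaled units, with energies divided by $k_F^2$, Eq.~(\ref{E}) reads $T+\alpha(E_H+E_X)$ with $\alpha=1/k_F$. The background is $2\rho_01_D$, where $D$ is a ball of radius $R$ and $\rho_0|D|=n$.

We first construct a Fermi sea with $E_H[\rho-\rho_01_D]=o(n)$. Choose a radial function $0\le\chi\le1$ that equals 1 for $r\le R-1$ and 0 for $r\ge R+1$, with $\int\chi=|D|$ and $|\nabla\sqrt\chi|\le C$. The field of the charge $\chi-1_D$ is bounded and vanishes outside this layer, so $E_H[\chi-1_D]=O(R^2)$.

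Take the plane waves $e_k$, normalized in a cube of side $4R$, with $|k|\le1+C/R$. For suitable $C$ their density satisfies $\rho'\ge\rho_0$ and $\rho'\to\rho_0$. The real operator
$$\gamma=\frac{\rho_0}{\rho'}\sum_k|\sqrt\chi\,e_k\rangle\langle\sqrt\chi\,e_k|=\sum_j\lambda_j|u_j\rangle\langle u_j|$$
has finite rank, with orthonormal eigenfunctions $u_j$ and eigenvalues $0<\lambda_j\le1$. Its density is $\rho_0\chi$, its trace is $n$, and $t(\gamma)=(\frac35+o(1))n$. The proof of Lemma 1 up to ${\rm Tr}\,\gamma K=n-o(n)$ applies to $\gamma$ unchanged. The Schwarz inequality gives ${\rm Tr}\,\gamma^2\ge n-o(n)$, that is, $\sum\lambda_j(1-\lambda_j)=o(n)$.

We make the occupations integers as in Lieb's variational principle \cite{Lie}. Consider
$$\Phi=\sum_j\lambda_j\|\nabla u_j\|^2+E_H\Big[\sum_j\lambda_j|u_j|^2-\rho_01_D\Big]+\sum_j\lambda_j(1-\lambda_j)E_H[|u_j|^2].$$
The last sum is $o(n)$, by $E_H[|u|^2]\le C\|\nabla u\|$ and the Schwarz inequality. Hence $\Phi=(\frac35+o(1))n$. The function $\Phi$ is affine in each $\lambda_j$, and the coefficients of $\lambda_i\lambda_j$ are nonnegative. It is therefore concave under a transfer of occupation between two orbitals. Repeated transfers make every $\lambda_j$ equal to 0 or 1 without raising $\Phi$.

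The resulting projector is supported in $r\le R+1$. By Eq.~(\ref{LT}), it has $o(n)$ electrons outside $D$. Equation (\ref{tlow}) then shows that it is a Fermi sea and that its Hartree term is $o(n)$. Using it for both spins and applying Theorem 2 proves (a).

For (b), take a state that minimizes either functional to within $o(\alpha N)$. Comparison with the trial state and Eq.~(\ref{NT}) give $T\le(\frac3{10}+o(1))N$ and $E_H\le CN/\alpha=o(R^5)$.

Let $\varphi$ fall linearly from 1 at $r=R$ to 0 at $r=(1+\epsilon)R$, and be constant elsewhere. For the total density $\rho$ and fixed $\epsilon$,
$$\int(1-\varphi)\rho=\int\varphi\,(\rho_+-\rho)\le C\|\nabla\varphi\|E_H^{1/2}=o(N).$$
The intermediate layer holds at most $C\epsilon^{2/5}N$ electrons, by Eq.~(\ref{LT}). So only $o(N)$ electrons lie outside $D$. Equation (\ref{tlow}) applies to each spin, and the bound on $T$ then shows that each spin forms a Fermi sea.

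By Theorem 2 and Lemma 1, the two functionals differ by $-\alpha(3\kappa/4\pi+o(1))N$ on the near minimizers of both. Using each near minimizer as a trial state for the other functional proves (b). \hfill$\Box$

\medskip
For Na, part (a) places the optimized LDA-SIC energy of large clusters at least $0.037$ eV per electron below the HF energy of the uniform gas. Theorem 1 shows that the spherical methods produce no correction of this order. The gain requires mixing orbitals of different angular momenta, which the test of off-diagonal multipliers in Ref.~\cite{YOT} did not include.

\section{Summary and conclusion}

We have determined how the SIC exchange energy behaves in large jellium clusters. The spherically averaged, Harrison and H only methods differ from the LDA by $O(N^{8/9})$, so none of them changes the energy per electron in the limit. The fully optimized correction has a bulk limit, with a relative error $\kappa$ that is independent of the density and of the surface. This error vanishes exactly when no one-electron state has positive self interaction. It is positive for PBE and SCAN, and lies between $1.2\%$ and $13\%$ for the LDA.

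We have not determined the value of $\kappa$, nor the ordering of the spherical methods at finite size. The comparison with the fully relaxed HF minimum is proved only at high density. At the density of Na, our comparisons are with the exact exchange of the same Fermi sea and with the HF energy of the uniform gas.

\end{document}
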